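\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tangent intermittency with re-injection as an exact scaling limit of the Tangled Nature model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The punctuated dynamics of the Tangled Nature (TaNa) model of evolutionary ecology resembles the intermittency of a one-dimensional map near a tangent bifurcation. Diaz-Ruelas, Jensen, Piovani and Robledo supported this comparison with a mean-field closure, which covers a single quiescent episode, and with a phenomenological model of consecutive episodes. We derive both levels of description from the microscopic rules, with no closure, in the limit of large populations and small mutation probability. Near a stable community with a nearly neutral mutant, the $2^L$ stochastic variables collapse onto one. It obeys the tangent normal form with demographic noise, and its coefficients are explicit functions of the couplings. We obtain the limiting law of the duration of the episode, and a formula for its mean that holds on both sides of tangency. For random couplings such episodes have probability of order $\sqrt{p_{mut}}$. We then derive the re-injection mechanism and prove that consecutive episodes converge to a Markov renewal process. Every finite Markov chain with rational transition probabilities occurs, for suitable couplings, as the sequence of population plateaus.
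\end{abstract}

\maketitle

\section{Introduction}

Many systems with a large number of interacting components alternate between long quiet periods and short rearrangements. In one dimension the simplest source of such behaviour is the tangent bifurcation, where an orbit creeps through a bottleneck, escapes and is re-injected \cite{PM}. For this picture to apply to a high-dimensional stochastic system, one must identify the slow variable, control the fluctuations of all the others, and show how the system enters the next bottleneck.

The Tangled Nature (TaNa) model \cite{Chr,Hall} is a natural test. Its quiet periods, the quasi Evolutionary Stable Strategies (qESS), consist of a core of abundant types and a cloud of rare mutants \cite{BS}. Diaz-Ruelas \textit{et al.} \cite{DR1} obtained a quadratic map for the mean weight function $\langle H\rangle$ by replacing $\langle H^2\rangle$ with $\langle H\rangle^2$. From it they estimated $(\pi/T)^2$, where $T$ is the duration of a qESS. They reported that this estimate can come out negative and that the map has no re-injection. Successive episodes were imitated by switching between windows of the logistic map. They asked for a better controlled reduction that includes re-injection, and for a model of consecutive episodes tied to the TaNa interactions. Their subsequent paper \cite{DR2} keeps the same approximations.

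Related rigorous work does not cover this situation. The theory of transitions between communities \cite{Cha,CKS,EK21} concerns mutants whose growth rates stay away from zero, whereas a bottleneck needs a growth rate near zero. Critical scaling limits are known for a single population. Foxall \cite{Fox} classified them near one-dimensional bifurcations. Bansaye \textit{et al.} \cite{Ban} treated invasion by a cooperative population with vanishing initial growth rate, and found the square-root scale that also appears below. Be'er \textit{et al.} \cite{BAM} computed mean colonization times for one population with an Allee effect and immigration. On the global side, Bakhtin \cite{Bak} derived jump processes from noisy networks of hyperbolic saddles, and Koch \textit{et al.} \cite{Koch} studied cycles of bottlenecks in low-dimensional flows.

Here we address the two requests of Ref.~\cite{DR1} for the full stochastic model. We first prove the collapse of degrees of freedom (Theorem~\ref{t1}) and find the duration of one episode (Theorem~\ref{t2}). We then prove re-injection (Theorem~\ref{t3}) and show that the TaNa interactions can generate any rational Markov switching rule (Theorem~\ref{t4}).

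Our conclusion is that the tangent picture becomes exact near a core with a nearly neutral mutant, with two amendments. The slow variable is the abundance of that mutant rather than $\langle H\rangle$, and demographic noise survives unless $p_{mut}\gg\mu$.

\section{The Tangled Nature model}

\subsection*{Description of the model}

The types are the $2^L$ binary strings of length $L$. We write $a\sim a'$ for types that differ at one site, and call them adjacent. There are $n_a$ agents of type $a$ and $N$ agents in total. Put $y_a=\mu n_a$, $|y|=\sum_ay_a=\mu N$, $\kappa=p_{kill}\in(0,1)$ and $p=p_{mut}$. Given couplings $J_{aa'}\in[-1,1]$ with $J_{aa}=0$, define
\begin{equation}
H_a(y)=\frac{k}{|y|}\sum_{a'}J_{aa'}y_{a'}-|y|,\qquad f(H)=\frac{e^H}{1+e^H},\qquad g_a(y)=f(H_a(y))-\kappa .
\end{equation}
The growth rate $g_a$ vanishes when $H_a$ equals $H^*=\ln[\kappa/(1-\kappa)]$.

In one time step a uniformly chosen agent is first removed with probability $\kappa$. A second uniformly chosen agent, of type $a$ say, is then replaced by two copies with probability $f(H_a)$. Each site of each copy flips independently with probability $p$. We perform the steps at rate $N$ in a continuous time $t$, which does not alter the sequence of configurations. A generation consists of $N/\kappa$ steps, so the number of elapsed generations is $\kappa t$ plus a martingale of variance $O(\mu t)$.

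We fix $L$, $k$, $\kappa$ and take the limit
\begin{equation}
\eps=\sqrt p\to0,\qquad p/\mu\to\theta\in(0,\infty],\qquad D=\kappa/\theta .
\end{equation}
In particular $\mu=O(\eps^2)$. The parameters used in Ref.~\cite{DR1} give $p/\mu\approx2.9$, so finite $\theta$ is of direct interest. The couplings may depend on $\eps$ provided they converge. Quantities computed from them are denoted by the same letters as their limits.

A \emph{marginal qESS} consists of the following.
\begin{enumerate}
\item A core $C$ and a vector $y^*$, positive on $C$ and zero elsewhere, with $g_c(y^*)=0$ for $c\in C$. The eigenvalues of $A=(y^*_c\,\partial g_c/\partial y_{c'})_{c,c'\in C}$ have negative real parts. These properties also hold in the limit.
\item A nonempty set $B$ of marginal mutants outside $C$, each adjacent to a core type. Their growth rates $s_b=g_b(y^*)$ satisfy $s_b/\eps\to\sigma_b\in\mathbb R$.
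\item The remaining types, called the cloud, for which $g_a(y^*)$ has a negative limit.
\end{enumerate}
Here and below derivatives are evaluated at $y^*$. Let $v^b$ be the vector supported on $C\cup\{b\}$ with $v^b_b=1$ and $\nabla g_c\cdot v^b=0$ for all $c\in C$. It describes the response of the core to the mutant $b$. Set
\begin{equation}
\nu=|y^*|,\qquad m_b=2\kappa\sum_{c\in C,\ c\sim b}y_c^*>0,\qquad \alpha_{bb'}=\nabla g_b\cdot v^{b'} .
\end{equation}
Let $M_{aa'}=kJ_{aa'}-H^*-2\nu$. In the limit, $\partial H_a/\partial y_{a'}=M_{aa'}/\nu$ for $a\in C\cup B$. Hence $\alpha$ is a Schur complement:
\begin{equation}
\alpha=\frac{\kappa(1-\kappa)}{\nu}\left(M_{BB}-M_{BC}M_{CC}^{-1}M_{CB}\right).\label{schur}
\end{equation}

We use the coordinates
\begin{equation}
X=\sum_{b\in B}y_b,\qquad w=\Big(y_c-y_c^*-\sum_{b\in B}y_bv^b_c\Big)_{c\in C},\qquad r=\sum_{a\notin C\cup B}y_a .
\end{equation}
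Let $\Lambda$ be the positive definite solution of $A^{\top}\Lambda+\Lambda A=-I$, and put $G=w\cdot\Lambda w+r$. Fix a sufficiently small $\delta>0$. An initial state is \emph{admissible} if $G\le\delta^2$ and $X\le\eps^{5/4}$. The \emph{duration} $T$ of the qESS is the exit time from the region $\{X<\delta,\ G<3\delta^2\}$.

\subsection*{Derivation of the reduced equation}

\begin{theorem}\label{t1}
Start a marginal qESS from any sequence of admissible states.

(a) The processes $(y_b(\tau/\eps)/\eps)_{b\in B}$ converge in law to the solution of
\begin{equation}
dY_b=\Big[m_b+Y_b\Big(\sigma_b+\sum_{b'}\alpha_{bb'}Y_{b'}\Big)\Big]d\tau+\sqrt{2DY_b}\,dW_b,\qquad Y_b(0)=0,\label{sde}
\end{equation}
where the $W_b$ are independent Brownian motions. Convergence means that of the processes stopped when their largest component reaches $R$, for all but countably many $R$.

(b) Fix $R$ and $0<\tau_1<\tau_2$. On the event that $X\le R\eps$ up to time $\tau_2/\eps$,
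\begin{equation}
\int_{\tau_1/\eps}^{\tau_2/\eps}\Big(y-y^*-\sum_by_bv^b\Big)dt\to0\quad\text{in probability.}\label{slave}
\end{equation}
\end{theorem}

The integral of $y_b$ over the same window is of order one. Part (b) therefore says that, after time averaging, all $2^L$ variables follow the marginal mutants.

We give the proof in five steps. Let $\cL$ be the generator. Let $Q(\phi,\psi)$ be the sum of $\Delta\phi\,\Delta\psi$ over all jumps, weighted by their rates, and write $Q(\phi)=Q(\phi,\phi)$. The letter $K$ denotes constants independent of $\eps$ and of small $\delta$.

{\it One time step.} Removing a uniformly chosen agent leaves the mean frequencies unchanged and moves each $H_a$ by $O(\mu)$. A reproducing parent of type $a'$ adds on average $2P_{a'a}-\delta_{a'a}$ agents of type $a$. Here $P_{a'a}$ is $1-O(p)$, $p+O(p^2)$ or $O(p^2)$ at Hamming distance $0$, $1$ or more. Since $\mu=O(p)$,
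\begin{equation}
\cL y_a=y_ag_a+2p\sum_{a'\sim a}f(H_{a'})y_{a'}+O(py_a+p^2).\label{drift}
\end{equation}
A step contains a mutation with probability $O(p)$. It has a victim of type $a$ and a parent of type $a'$ with probability $O(y_ay_{a'})$. Therefore
\begin{equation}
Q(y_a,y_{a'})=\mu\left[\delta_{aa'}\big(\kappa+f(H_a)\big)y_a+O(y_ay_{a'}+p)\right].\label{cov}
\end{equation}
These estimates are uniform on compact subsets of $\{|y|>0\}$, and all jumps are $O(\mu)$.

Put $\rho=X^2+\|w\|^2+r$, and let $\ell_b$ be the gradient of $g_b$ in the core variables. Taylor expansion of Eq.~(\ref{drift}) gives, for $t<T$,
\begin{align}
\cL y_b&=\eps^2m_b+y_b\Big(s_b+\sum_{b'}\alpha_{bb'}y_{b'}+\ell_b\cdot w\Big)+O\big(y_b\rho+\eps^2\sqrt\rho+\eps^4\big),\label{Lx}\\
\cL w&=Aw+O(\rho+\eps^2),\qquad \cL r\le-4\gamma r+K\eps^2 .\label{Lw}
\end{align}
The constant $\gamma>0$ is taken small enough that also $\|w\|^2\ge4\gamma\,w\cdot\Lambda w$.

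{\it Confinement of the fast variables.} Let $\lambda=\eps^{-7/4}$, so that $\lambda\mu\to0$. Suppose a function $\Phi$ has jumps $O(\mu)$ and satisfies
\begin{equation}
\cL\Phi+\lambda Q(\Phi)\le-\gamma\Phi+K\eps^2\qquad(t<T).\label{lyap}
\end{equation}
Put $u=\lambda(\Phi-\Phi_0e^{-\gamma t})$, where $\Phi_0$ is the initial value. Since $e^z-1\le z+z^2$ for $|z|\le1$,
\[
(\partial_t+\cL)e^u\le e^u(K\lambda\eps^2-\gamma u)\le K .
\]
By optional stopping, the probability that $u$ reaches $\eps^{-1/4}$ by time $T\wedge\eps^{-2}$ is at most $(1+K\eps^{-2})\exp(-\eps^{-1/4})$.

The function $\Phi=r$ satisfies Eq.~(\ref{lyap}), because $Q(r)\le K\mu(r+p)$. For $\Phi=G-X^2$, Eqs.~(\ref{cov})--(\ref{Lw}) and $\|w\|\le K\delta$ give
\[
\cL\Phi\le-4\gamma G+K\delta(G+X^2)+K\eps^2,\qquad Q(\Phi)\le K\mu(G+X^2+\eps^2).
\]
So this function also satisfies Eq.~(\ref{lyap}) when $\delta$ is small. With probability tending to one, therefore,
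\begin{equation}
r\le\delta^2e^{-\gamma t}+\eps^{3/2},\qquad G\le X^2+\delta^2e^{-\gamma t}+\eps^{3/2}\qquad\text{for all }t\le T\wedge\eps^{-2}.\label{conf}
\end{equation}
From now on we stop the process if these bounds fail or if $t$ reaches $\eps^{-2}$. They show that the qESS can only end through $X\ge\delta$.

{\it The initial layer.} Let $t_0=\eps^{-1/2}$. While $X\le\eps$, Eqs.~(\ref{Lx}) and (\ref{conf}) give
\[
\cL X\le\psi(t)X+K\eps^2,\qquad \psi(t)=K(e^{-\gamma t/2}+\eps^{3/4}).
\]
Thus $X\exp(-\int_0^t\psi)-K\eps^2t$ is a supermartingale, and $\int_0^{t_0}\psi\le K$. For $\eta\le1$, the probability that $X$ reaches $\eta\eps$ by time $t_0$ is then at most $K(\eps^{5/4}+\eps^{3/2})/(\eta\eps)$. Hence $\sup_{t\le t_0}X/\eps\to0$ in probability. After $t_0$, Eq.~(\ref{conf}) yields
\begin{equation}
r\le2\eps^{3/2},\qquad G\le X^2+2\eps^{3/2},\qquad\rho\le K(X^2+\eps^{3/2}).\label{conf2}
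\end{equation}

{\it Elimination of the core fluctuations.} For finite $\theta$ the term $y_b\,\ell_b\cdot w$ in Eq.~(\ref{Lx}) is not small compared with the others. We remove it by the perturbed test function method \cite{PSV}. Set
\[
Z_b=y_b(1+h_b\cdot w),\qquad A^\top h_b=-\ell_b .
\]
Then $\cL Z_b=(1+h_b\cdot w)\cL y_b+y_b\,h_b\cdot\cL w+Q(y_b,h_b\cdot w)$. The contribution $y_b\,h_b\cdot Aw$ cancels the unwanted term. The last summand is $O(\eps^2y_b+\eps^4)$ by Eq.~(\ref{cov}). All other new terms fit into the error of Eq.~(\ref{Lx}). Using Eq.~(\ref{conf2}) and $y_b=Z_b(1+O(X+\eps^{3/4}))$, we find for $t_0\le t<T$
\begin{align}
\cL Z_b&=\eps^2m_b+Z_b\Big(s_b+\sum_{b'}\alpha_{bb'}Z_{b'}\Big)+O\big((Z_b+\eps)(X+\eps)(X+\eps^{1/2})\big),\label{LZ}\\
Q(Z_b)&\le K\eps^2(Z_b+\eps).\label{QZ}
\end{align}

{\it Passage to the limit.} Suppose $t\ge t_0$ and $X\le R\eps$. The error in Eq.~(\ref{LZ}) is then $O(\eps^{5/2})$. Moreover $w\to0$ and $f(H_b)\to\kappa$, so Eq.~(\ref{cov}) gives $Q(Z_b,Z_{b'})=2\kappa\mu Z_b\delta_{bb'}+o(\eps^3)$.

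In the time $\tau=\eps(t-t_0)$, the process $Z/\eps$ thus has initial value tending to zero and jumps $O(\eps)$. Its drift and covariance converge, uniformly on bounded sets, to those of Eq.~(\ref{sde}). That equation has a unique solution up to explosion, since its drift is locally Lipschitz and its noise is diagonal and H\"older continuous of order $1/2$ \cite{YW}. These are the hypotheses of the diffusion approximation theorem \cite[Thm.~7.4.1]{EK}, applied with the drift cut off outside a large box. As $y_b/Z_b\to1$ and $\eps t_0\to0$, part (a) follows.

For part (b), integrate the first relation in Eq.~(\ref{Lw}) over the window. The boundary terms are $O(\eps^{3/4})$, the error integrates to $O(\eps^{1/2})$, and the martingale has variance $O(\mu/\eps)=O(\eps)$. Since $A$ is invertible, $\int w\,dt\to0$. Also $\int r\,dt=O(\eps^{1/2})$. This proves Theorem~\ref{t1}. \qed

Part (b) identifies the macroscopic observables that see the slow motion. The time average of $(\mu N-\nu)/\eps$ follows $\sum_bY_b\sum_av^b_a$. In contrast, the derivative of $\langle H\rangle=\sum_ay_aH_a/|y|$ along $v^b$ vanishes in the limit, because $H_a=H^*$ on $C\cup B$ and $\nabla H_c\cdot v^b=0$. The second-order remainder is $O(\eps^{3/2})$. So the time average of $(\langle H\rangle-H^*)/\eps$ tends to zero throughout the bottleneck.

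\section{Analysis of the reduced equation in the neighbourhood of tangency}

We call a marginal qESS \emph{tangent} in either of two cases. In the first, $B=\{b\}$ and $\alpha_{bb}>0$. In the second, needed only for random switching, $\theta<\infty$ and the limit matrix $\alpha$ is diagonal with positive diagonal entries. The components of Eq.~(\ref{sde}) are then independent, and each obeys an equation
\begin{equation}
dY=(m+\sigma Y+\alpha Y^2)\,d\tau+\sqrt{2DY}\,dW,\qquad Y(0)=0 .\label{one}
\end{equation}
Let $\zeta_b$ be the explosion time of $Y_b$, and let $\zeta=\min_b\zeta_b$. We drop the index $b$ from the coefficients.

\begin{theorem}\label{t2}
For a tangent qESS started from admissible states, $\eps T\to\zeta$ in law on $[0,\infty]$. If $\zeta$ is finite, the most abundant marginal mutant at time $T$ converges, jointly with $\eps T$, to the first component to explode.

For $\theta<\infty$ and every real $\sigma$, with $\beta=m/D$ and $\mathcal E(x)=e^{x^2}\operatorname{erfc}x$,
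\begin{equation}
\mathbb E\,\zeta_b=\sqrt{\frac{\pi}{2\alpha D}}\int_0^1\frac{z^{\beta-1}}{\sqrt{1-z^2}}\;\mathcal E\!\left(\sigma\sqrt{\frac{1-z}{2\alpha D(1+z)}}\right)dz<\infty .\label{mean}
\end{equation}
For $\theta=\infty$, with $\omega=\sqrt{\alpha m}$,
\begin{equation}
\zeta=\begin{cases}\infty,&\sigma\le-2\omega,\\ \varphi/(\omega\sin\varphi),&\sigma=2\omega\cos\varphi,\ 0\le\varphi<\pi,\\ \varphi/(\omega\sinh\varphi),&\sigma=2\omega\cosh\varphi,\ \varphi>0,\end{cases}\label{det}
\end{equation}
where the value at $\varphi=0$ is $1/\omega$.
\end{theorem}

{\it The explosion time.} For $D=0$ we have $\zeta=\int_0^\infty dY/(m+\sigma Y+\alpha Y^2)$, unless the denominator has a positive root, in which case $\zeta=\infty$. This gives Eq.~(\ref{det}). For $D>0$, define $F$ by $F(0)=0$ and
\[
F'(x)=\frac1D\int_0^1z^{\beta-1}\exp\left\{-\frac{\sigma(1-z)x+\alpha(1-z^2)x^2/2}{D}\right\}dz .
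\]
This function is smooth on $[0,\infty)$. Substituting $z=x'/x$ and differentiating shows that
\[
DxF''+(m+\sigma x+\alpha x^2)F'=1.
\]
By It\^o's formula, the mean hitting time of level $R$ is $F(R)$. Letting $R\to\infty$ and performing the Gaussian integral over $x$ gives Eq.~(\ref{mean}).

For $D>0$ the law of $\zeta_b$ has no atoms. Indeed, $\zeta_b$ is the hitting time of $1$ plus an independent remainder. Until $Y$ reaches $2$, Girsanov's theorem makes its law absolutely continuous with respect to that of a multiple of a squared Bessel process. The latter has a density at each positive time, so the hitting time of $1$ has no atoms. Consequently only one component explodes at time $\zeta$.

{\it Escape from the bottleneck.} Let $T_R$ be the first time after $t_0$ at which some $Z_b$ reaches $R\eps$. For this $b$ write
\[
Z=Z_b,\qquad V=\eps+\sum_{b'\ne b}Z_{b'},\qquad U=V/Z .
\]
If $\zeta=\infty$, Theorem~\ref{t1} gives $\eps T_R\to\infty$ for large $R$, and we are done because $T\ge T_R$ with probability tending to one. Otherwise it shows that $(\eps T_R,U(T_R))$ tends in law to $(\zeta,0)$ when first $\eps\to0$ and then $R\to\infty$. In the same limit $b$ becomes the exploding component.

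Fix a small $\eta$. While $U\le\eta$ and $t<T$, we have $\eps\le V\le\eta Z$ and $X\le KZ\le K\delta$. With $e=K(\eta+\delta)+o(1)$, Eqs.~(\ref{LZ}) and (\ref{QZ}) give
\[
\cL Z\ge(\alpha-e)Z^2,\qquad\cL V\le eVZ,\qquad Q(Z)\le K\eps^2Z,\qquad Q(V)\le K\eps^2V .
\]
The jumps of $Z$ are $o(Z)$. For small $\eta$ and $\delta$ it follows that
\begin{align*}
\cL\frac1Z&\le-\frac{\cL Z}{Z^2}+K\frac{Q(Z)}{Z^3}\le-\frac\alpha2,\\
\cL U&\le\frac{\cL V-U\cL Z}{Z}+K\frac{\sqrt{Q(V)Q(Z)}+UQ(Z)}{Z^2}\le(-\alpha+2e+K\eta^{3/2})V\le0 .
\end{align*}
Take any $\eta'\le\eta$. By the second inequality, the conditional probability that $U$ reaches $\eta'$ between $T_R$ and $T$ is at most $U(T_R)/\eta'$. By the first, the mean time until this happens or the qESS ends is at most $2/(\alpha R\eps)$. Hence $\eps(T-T_R)\to0$ and $U(T)\to0$ in probability, in the same iterated limit. This proves Theorem~\ref{t2}. \qed

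The limit does not depend on $\delta$. It also holds for the first time $T'$ at which $X$ reaches $\sqrt\eps$, since $T_R\le T'\le T$ with probability tending to one.

{\it Comparison with the mean-field map.} For $\theta=\infty$, Eq.~(\ref{one}) is the continuous-time limit of the one-generation map
\begin{equation}
y_b\mapsto y_b+\kappa^{-1}\left(mp+s\,y_b+\alpha y_b^2\right).
\end{equation}
This map is tangent to the identity at a positive $y_b$ when $s=-2\sqrt{\alpha mp}$. Close to that point Eq.~(\ref{det}) gives the familiar law $(\pi/T)^2\simeq\alpha mp-s^2/4$. At fixed $\sigma$, it confirms the dependence $T\propto p^{-1/2}$ contained in the estimate of Ref.~\cite{DR1}.

A negative value of $\alpha mp-s^2/4$ causes no difficulty. For $s>0$ it describes a faster invasion. For $s<0$ it describes a barrier, which is crossed by noise when $\theta<\infty$. Equation~(\ref{mean}) covers all these cases. It differs from the classical theory of noisy intermittency \cite{HHS} in that the noise is multiplicative and the orbit starts where the noise vanishes.

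The parameter $\beta$ is the limit of $2pN_b$, where $N_b$ counts the core agents adjacent to $b$. It is thus the number of mutations into $b$ per generation. For a single mutant with $\sigma=0$, the mean of the limit law, converted to generations, is
\begin{equation}
\frac\pi2\sqrt{\frac{\kappa}{2\alpha\mu}}\;\frac{\Gamma(\beta/2)}{\Gamma((\beta+1)/2)} .
\end{equation}
This interpolates between a waiting time proportional to $1/p$ at small $\beta$ and the tangent law $\pi\kappa/(2\sqrt{\alpha mp})$ at large $\beta$.

{\it Random couplings.} The requirement that every cloud type be repelled can be weakened. Only the perimeter of the occupied set matters.

\begin{corollary}\label{c1}
Suppose that $p^{3/2}/\mu\to0$, which is automatic for $\theta<\infty$, and that only core types are present initially. Then Theorems~\ref{t1} and \ref{t2} need the negativity of $g_a(y^*)$ only for cloud types adjacent to $C\cup B$.
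\end{corollary}

\begin{proof}
Call the other cloud types distant, and replace the off-diagonal entries of their rows of $J$ by $-1$. For these types $H_a(y^*)=-k-\nu<H^*$, so the theorems apply to the modified model. The two models agree until a distant type is born, which happens at rate at most $K(p^2+pr)/\mu$. By Eq.~(\ref{Lw}), the mean of $\int r\,dt$ up to time $T\wedge\tau/\eps$ is $O(\eps)$. Such a birth therefore has probability $O(\eps^3/\mu)\to0$.
\end{proof}

\begin{corollary}\label{c2}
In the setting of Corollary~\ref{c1}, fix a stable core whose internal couplings lie in $(-1,1)$. Draw all other off-diagonal couplings independently from a continuous positive density on $[-1,1]$. Fix a type $b\notin C$ adjacent to the core and a bounded interval $\mathcal I$. Consider the event that $s_b/\eps\in\mathcal I$, that $\alpha_{bb}>0$, and that all other non-core types adjacent to $C\cup\{b\}$ have $g_a(y^*)<0$.

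Its probability is asymptotic to $\chi|\mathcal I|\sqrt p$ for some $\chi>0$. Conditionally on it, $\eps T'$ converges to the explosion time of Eq.~(\ref{one}), with $\sigma$ uniform on $\mathcal I$ and independent of the random coefficient $\alpha$.
\end{corollary}

\begin{proof}
Choose $c\in C$. The rate $s_b$ is a smooth function of the row $J_{bC}$, with positive derivative in $J_{bc}$. Replace the variable $J_{bc}$ by $\sigma=s_b/\eps$. The Jacobian supplies a factor $\eps$. The remaining density is bounded, and converges almost everywhere to a function independent of $\sigma$. Corollary~\ref{c1} applies to almost every limiting configuration in the event, so dominated convergence gives the claims.

It remains to see that $\chi>0$. If the row $J_{bC}$ equals the row $J_{cC}$, then $s_b=0$ and Eq.~(\ref{schur}) gives $\alpha_{bb}=-\kappa(1-\kappa)kJ_{cb}/\nu$. This is positive for $J_{cb}<0$, and stays positive nearby. The other rows are independent of these couplings, and they give negative growth rates when their entries are close to $-1$.
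\end{proof}

\section{Consecutive tangent bifurcations and re-injection}

We now follow the system through the hectic transition. Consider a finite family of tangent qESS, with data $(y^i,C_i,B_i)$ and with finite explosion times. Suppose each pair $(i,b)$ with $b\in B_i$ has a \emph{successor} $i'$ in the family, with two properties:
\begin{enumerate}
\item[(R1)] $B_{i'}$ is disjoint from $C_i\cup B_i$.
\item[(R2)] For the limiting couplings, every solution of $\dot y_a=y_ag_a(y)$ with support $C_i\cup\{b\}$ that starts close enough to $y^i$ converges to $y^{i'}$.
\end{enumerate}
Both conditions concern only the deterministic flow without mutation.

\begin{theorem}\label{t3}
Start from admissible states of one member of the family. There is a constant $t_*$ with the following property. For any fixed number of episodes, with probability tending to one, the system is in an admissible state of a successor at time $t_*$ after each episode ends.

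The sequence of qESS and of rescaled durations converges in finite-dimensional distributions to a Markov renewal process. In state $i$ this process runs independent copies of Eq.~(\ref{one}), one for each $b\in B_i$, all started from zero. It waits until the first copy explodes and then moves to the corresponding successor. At fixed $\tau>0$ away from its jumps, $\mu N(\tau/\eps)$ converges to the height $|y^i|$ of the current state.
\end{theorem}

\begin{proof}
Let $b$ be the most abundant marginal mutant when episode $i$ ends. By Eq.~(\ref{conf2}) and $U(T)\to0$, the distance from $y(T)$ to the compact set
\[
\Sigma_b=\{y_b=\delta,\quad w\cdot\Lambda w\le\delta^2,\quad y_a=0\text{ for }a\notin C_i\cup\{b\}\}
\]
tends to zero in probability. For small $\delta$, condition (R2) applies to every point of $\Sigma_b$.

Restrict the flow to the types $C_i\cup\{b\}$. Its Jacobian at $y^{i'}$ is block triangular. The diagonal blocks are the stable core matrix of $i'$ and the growth rates $g_a(y^{i'})$ of the absent types, which are negative by (R1). So $y^{i'}$ is asymptotically stable for the restricted flow, and it attracts $\Sigma_b$ uniformly. Choose $t_*$ so that at that time all these orbits have $G_{i'}\le\delta^2/2$. The family is finite, so one $t_*$ serves for all pairs.

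By Eqs.~(\ref{drift}) and (\ref{cov}), the process differs from the mutation-free flow by a drift $o(1)$ and a martingale of size $O(\sqrt\mu)$ over this bounded time. Gronwall's inequality gives $G_{i'}\le\delta^2$ at time $T+t_*$, with probability tending to one.

It remains to control the new marginal mutants. By (R1) they belong to the old cloud, so their total abundance $X_{i'}$ at time $T$ is at most $2\eps^{3/2}$. During the transition $\cL X_{i'}\le KX_{i'}+K\eps^2$. Hence $X_{i'}(T+t_*)=O(\eps^{3/2})$ in probability, and the new state is admissible.

Theorem~\ref{t2} holds for every sequence of admissible states, and so it holds uniformly over them. The strong Markov property and induction give the convergence of the episodes, since $\eps t_*\to0$. The statement about $N$ follows from Theorem~\ref{t1} and Eq.~(\ref{conf2}).
\end{proof}

The re-injection mechanism is therefore the following. The next slow variable is held in the cloud during the present episode, and the transition is too short for it to grow. Each episode starts at $Y=0$ with no memory of the previous ones.

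For $\theta=\infty$ and a cycle of qESS, gluing the half-lines $0\le Y\le\infty$ end to start produces a circle. The time-one map of the limiting flow is a piecewise M\"obius map of this circle. It is a non-local one-dimensional map of the kind requested in Ref.~\cite{DR1}.

We finally show that (R1) and (R2) can be met, and with an arbitrary switching rule.

\begin{theorem}\label{t4}
Let $\theta<\infty$, and let $\Pi$ be a finite stochastic matrix with rational entries. To each state $j$ assign a height $\nu_j>\max(0,-H^*)$ and a real number $\sigma_j$. For all large $L$ and $k$ there are couplings to which Theorem~\ref{t3} applies, such that the limiting sequence of qESS projects onto the Markov chain with matrix $\Pi$. An episode that projects to $j$ has population $\nu_j/\mu$ to leading order, and its marginal mutants have $\sigma=\sigma_j$.

If all entries of $\Pi$ are $0$ or $1$, the same holds for $\theta=\infty$ whenever the durations (\ref{det}) are finite.
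\end{theorem}

{\it The graph.} Let $d$ be the least common denominator of the entries of $\Pi$. Form three layers, indexed modulo $3$, each with $d$ copies of every state. From each copy of $j$, draw arrows to $d\,\Pi_{jj'}$ copies of $j'$ in the next layer. The simple random walk on this graph projects onto $\Pi$. Every arrow advances one layer. So there are no loops, no two-cycles, and no arrow between two out-neighbours of one vertex. Each vertex $i$ inherits $\nu_i$ and $\sigma_i$ from its state.

{\it The couplings.} Let $L$ be at least the number of vertices. Choose a type $c_0$, and distinct types $c_i\sim c_0$, one for each vertex. For $k\ge2\max_i(\nu_i+H^*)$, define $u_i\in(0,1]$ by $u_i/(1+u_i)=(\nu_i+H^*)/k$. For distinct vertices $i$ and $l$, set
\begin{equation}
J_{c_ic_0}=1,\qquad J_{c_0c_i}=u_i,\qquad J_{c_lc_i}=\begin{cases}\eps\sigma_i(1+u_i)/[k\kappa(1-\kappa)],&i\to l,\\-1,&\text{otherwise.}\end{cases}
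\end{equation}
For all other types $a$, take $J_{ac_0}\le0$ and $J_{ac_i}\le0$. The remaining couplings are arbitrary and fixed.

{\it The qESS.} Write $\xi_l=y_{c_l}/|y|$. On $C_i=\{c_0,c_i\}$ we have $H_{c_0}-H_{c_i}=k[u_i-(1+u_i)\xi_0]$. There is therefore an equilibrium with $\xi_0=u_i/(1+u_i)$ and $|y|=\nu_i$. In the variables $(\xi_0,|y|)$ its Jacobian is triangular with negative diagonal entries.

The types $c_l$ with $i\to l$ have $s/\eps\to\sigma_i$, and they form $B_i$. All other types outside the core have $H<H^*$. In the limit, on $C_i\cup B_i$, the properties of the graph give
\begin{equation}
H_{c_l}-H_{c_i}=k\xi_l\qquad(i\to l).\label{diff}
\end{equation}
Differentiating along the vectors $v^b$ shows that $\alpha=\kappa(1-\kappa)k\nu_i^{-1}I$. So the qESS is tangent. Its $d$ marginal mutants also share the value $m=2\kappa y^i_{c_0}$, and hence each is equally likely to explode first. Let the successor of $(i,c_l)$ be $l$. Then (R1) holds, again because of the three layers.

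{\it The connections.} Take any solution with support $\{c_0,c_i,c_l\}$, where $i\to l$. The total $|y|$ is bounded, since it decreases when $|y|>k-H^*$. All weights thus lie in a bounded interval, on which $f'$ is bounded away from zero.

When $\xi_0$ is close to $1$, the weight $H_{c_0}$ is the smallest of the three and $\xi_0$ decreases. So $\xi_i+\xi_l$ stays away from zero. By Eq.~(\ref{diff}), $\ln(\xi_l/\xi_i)$ increases at a rate at least proportional to $\xi_l$. It follows first that $\xi_l$ stays away from zero, and then that $\xi_i\to0$.

The derivative of $\ln(\xi_0/\xi_l)$ is now $u_l-(1+u_l)\xi_0+o(1)$ times a factor bounded between positive constants. Hence $\xi_0\to u_l/(1+u_l)$. Finally,
\[
\frac{d}{dt}\ln|y|=f(H^*+\nu_l-|y|)-\kappa+o(1),
\]
so $|y|\to\nu_l$. This verifies (R2) and proves Theorem~\ref{t4}. \qed

\section{Discussion and Conclusion}

We have derived tangent intermittency from the birth, death and mutation rules of the TaNa model. In the limit considered, the local map of Ref.~\cite{DR1} is replaced by Eq.~(\ref{one}), and its estimate of the duration by Eqs.~(\ref{mean}) and (\ref{det}). Three quantities control an episode: the mutational supply of the marginal mutant, its small growth rate, and its feedback on itself through the core. The last is the Schur complement (\ref{schur}), and its sign decides whether the reduced equation explodes.

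The same calculation supplies re-injection. Random switching between bottlenecks, imposed by external thresholds in Ref.~\cite{DR1}, arises here from a race between marginal mutants. To our knowledge this is the first derivation of either the reduction or the re-injection for the TaNa model that involves no closure assumption.

The scope of the results should be kept in mind. They are limit theorems at fixed $L$, and we have not measured their accuracy at the parameters of published simulations. Equation~(\ref{mean}) is the mean of the limit law; we have not proved convergence of the means. Corollary~\ref{c2} shows that random couplings produce tangent episodes, but it does not say that most qESS are of this kind. A qESS can also end through a rare mutant with a large advantage. The couplings in Theorem~\ref{t4} are constructed, and their transitions are regular rather than chaotic. It remains open to determine the share of tangent episodes along a typical trajectory, and their role in the ageing of the model.

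\end{document}
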